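\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T^3}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Cauchy Problem for the ADM Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local Cauchy problem for the nonlinear ADM evolution equations is analysed
for arbitrary data, with no constraints imposed. Although the equations are
only weakly hyperbolic, their standard form is shown to be well posed in
$C^\infty$, and in Sobolev spaces with a finite loss of derivatives, if the
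lapse is densitized or depends only on time. For all other prescribed lapses,
and for the original Hamiltonian form of the equations, there is no existence
theorem with finite loss. This answers questions of Friedrich and Rendall. The
critical Gevrey index is determined in each of the ill-posed cases. It is $3$
for the Hamiltonian form with geodesic slicing and $2$ otherwise.
\end{abstract}

\section{Introduction}

When the Einstein equations are written in 3+1 form, four of them restrict the
initial data and the other six, known as the ADM equations \cite{ADM,York},
say how the data evolve. In a proof of the existence of vacuum space-times
these six never have to be solved as they stand, because the constraints can
be used to improve them. In a numerical calculation the constraints hold only
approximately, and it matters how the evolution equations behave when they are
violated. This leads to the question whether the ADM equations, taken as a
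system in their own right, have a well-posed Cauchy problem.

The difficulty can be seen in electromagnetism. In the temporal gauge the
longitudinal part of the vector potential obeys an equation of the type
$u_{tt}=0$. Its characteristics are real but it is only weakly hyperbolic, and
a term of lower order can turn it into the ill-posed equation $u_{tt}=u_x$.
In the Maxwell theory no such term is present. The ADM equations have the same
degeneracy \cite{KO,KST,NOR}, and being nonlinear they contain many terms of
lower order. They have therefore been expected to be ill posed
(cf.\ \cite{F04}), but the principal symbol alone cannot decide this.

Friedrich and Rendall \cite[Sect.~2.4]{FR} singled out the case of prescribed
lapse and shift as an open problem. In Sect.~4.1 of their article they derived
symmetric hyperbolic systems from the ADM equations by densitizing the lapse
and adding multiples of the constraints, and they observed that the
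densitization cannot be removed from their construction. Rendall
\cite[Sect.~4]{R} asked in particular about unit lapse and zero shift, for
data which need not satisfy the constraints. Many further hyperbolic
reductions have been found since then, e.g.\ in \cite{KST,NOR}. The closest to
ours is that of Fournodavlos and Smulevici \cite{FS}, who obtained a symmetric
hyperbolic system for unit lapse. All these systems agree with the ADM
equations only when the constraints hold. For the unmodified equations with
prescribed lapse, the best existence result known to us is Choquet-Bruhat's
theorem in Gevrey classes (see \cite[Chap.~VIII]{CB} and \cite{R}; the index
$2$ occurs for a related system in \cite{AACY}). In the other direction, a
short wavelength analysis of linear gauge perturbations led Khokhlov and
Novikov \cite{KN} to conclude that a prescribed lapse is ill posed unless the
slicing is geodesic. Frittelli \cite{F97} noticed that the constraints
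propagate hyperbolically for the standard form of the equations, but not for
the Hamiltonian form.

In this article the question is settled for a family of equations which
contains both forms, with prescribed or densitized lapse. The standard form
turns out to be well posed in $C^\infty$ for \emph{all} data if the lapse is
densitized or the slicing is geodesic. Thus Rendall's question has a positive
answer, and in the gauge of \cite[Sect.~4.1]{FR} there is no need to alter the
evolution by adding constraints. In the remaining cases we prove
well-posedness up to and including a critical Gevrey index, and failure of
continuous dependence for the nonlinear equations above it. We also show that
in these cases generic data of high finite differentiability have no solution
within a fixed loss of derivatives.

The idea is to treat the constraint quantities as further unknowns. Where a
hyperbolic reduction would discard a constraint we retain it, as a term of
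order zero, and evolve it by the Bianchi identity. The resulting system is
equivalent to the ADM equations whether or not the constraints hold. Norms
which include the constraints were used for a linearized problem with an
elliptic gauge in \cite{NS}, and norms with unequal numbers of derivatives for
weakly hyperbolic model equations in \cite{GHZ}.

The article is arranged as follows. The second section introduces the
equations and lists the cases to be distinguished. The third contains the two
tools from the theory of partial differential equations which are needed, an
energy estimate and a construction of high frequency solutions. In the fourth
section the reduced system is derived and its equivalence with the ADM
equations is proved. The theorems are stated and proved in the fifth section.
The last section mentions some questions which remain open.

\section{Basic Equations and Concepts}\label{basics}

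\subsection{The Evolution Equations}

We use the sign conventions of \cite{FR} and work on $\mathbb R\times\T$,
where $\T=(\mathbb R/2\pi\mathbb Z)^3$. The unknowns are a Riemannian metric
$h_{ab}$, with connection $D$ and Ricci tensor $r_{ab}$, and a symmetric
tensor $\chi_{ab}$. The constraint quantities are
\[
\cH=\tfrac12\{r-|\chi|^2+(\tr\chi)^2\},\qquad
\cM_b=D^a\chi_{ab}-D_b\tr\chi .
\]
The shift $\beta^a$ and a function $q$ are prescribed as smooth gauge source
functions. With $\p_0=\p_t-\cL_\beta$, the equations to be studied are
\begin{align}
\p_0h_{ab}&=2\alpha\chi_{ab},\label{adm1}\\
\p_0\chi_{ab}&=D_aD_b\alpha
-\alpha\,(r_{ab}+\tr\chi\,\chi_{ab}-2\chi_{ac}\chi_b{}^c)
+\tfrac12(1-w)\,\alpha\cH h_{ab},\label{adm2}\\
\alpha&=e^q(\det h)^\sigma .\label{adm3}
\end{align}
Here $\sigma$ and $w$ are constants. The value $w=1$ gives the standard form
\cite{York,FR}, in which the spatial part of the space-time Ricci tensor
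vanishes. The value $w=0$ gives the Hamiltonian form \cite{ADM}, in which the
spatial part of the Einstein tensor vanishes. The lapse is prescribed if
$\sigma=0$ and densitized if $\sigma>0$. The squares of the characteristic
speeds are $0$, $1$, $2\sigma$ and $w$. We assume throughout that
$\sigma\ge0$ and $w\ge0$, which is the condition for all characteristics to be
real. The slicing is called \emph{geodesic} if $\sigma=0$ and $q$ depends only
on $t$. By a \emph{datum} we mean any pair $(h,\chi)$ on the initial
hypersurface with $h$ positive definite.

\subsection{The Constraints}

It will be necessary to know how an error in (\ref{adm2}) affects the
constraints. Suppose that (\ref{adm1}) holds, and that (\ref{adm2}) holds with
an additional term $\alpha S_{ab}$ on the right. Put
$\hat S_{ab}=S_{ab}-h_{ab}\tr S$ and $a_b=D_b\log\alpha$. Then
\begin{align}
\p_0\cH&=\alpha\{D^b\cM_b+2a^b\cM_b-(1+w)\tr\chi\,\cH
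-\chi^{bc}\hat S_{bc}\},\label{c1}\\
\p_0\cM_b&=\alpha\{wD_b\cH+(1+w)\cH a_b-\tr\chi\,\cM_b\}
+D^c(\alpha\hat S_{bc}).\label{c2}
\end{align}
For $w=1$ and $S=0$ these are the consequences of the contracted Bianchi
identity derived in \cite[Sect.~2.4]{FR}. The terms containing $S$ are found
by varying $\chi$ in the definitions of $\cH$ and $\cM$. The case of general
$w$ follows on replacing $S$ by $S+\frac12(1-w)\cH h$.

\subsection{Well-Posedness and the Critical Index}\label{index}

For $1\le s<\infty$ and $\rho>0$ let $G^s_\rho$ be the space of functions on
$\T$ with
$\langle\xi\rangle^2e^{\rho|\xi|^{1/s}}\hat u\in\ell^2(\mathbb Z^3)$, where
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The union over $\rho$ is the Gevrey
class $G^s$. We use the standard facts that $G^s_\rho$ is a Banach algebra and
that composition with an analytic function is locally Lipschitz from
$G^s_\rho$ to some $G^s_{\rho'}$. A time dependent field is of class $G^s$ if
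it is smooth and, locally in time, bounded in some $G^s_\rho$. For $s=\infty$
all these spaces are to be read as $C^\infty$.

The Cauchy problem is \emph{well posed in} $G^s$ if the following holds for
every initial time. Each datum in $G^s_\rho$ has a unique local solution of
class $G^s$. For data in a neighbourhood of it the solutions exist on a common
interval $I$ and depend continuously on the data in $C(I;G^s_{\rho'})$, for
some $\rho'>0$.

Define $s_*$ by the following table, which exhausts all possibilities.
\begin{center}
\begin{tabular}{c|l|c}
case & conditions & $s_*$\\ \hline
(o) & $w>0$, and $\sigma>0$ or geodesic slicing & $\infty$\\
(a) & $\sigma=0$, slicing not geodesic & $2$\\
(b) & $w=0$, $\sigma>0$ & $2$\\
(c) & $w=0$, geodesic slicing & $3$
\end{tabular}
\end{center}
The results of Sect.~\ref{local} can be summarized in two statements.
\emph{For smooth $q$ and $\beta$, the equations (\ref{adm1})--(\ref{adm3}) are
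locally solvable in Sobolev spaces with a fixed finite loss of derivatives if
and only if $s_*=\infty$. For analytic $q$ and $\beta$, their Cauchy problem
is well posed in $G^s$, $1\le s\le\infty$, if and only if $s\le s_*$.}

\section{PDE Techniques}\label{pde}

\subsection{Symmetric Systems with Weights}\label{weighted}

We consider real systems on $\mathbb R\times\T$ of the form
\begin{equation}\label{sys}
\p_tU=\cP(U)\equiv\beta^a\p_aU+c^a_i(U)(A_i+N_i)\p_aU+B(t,x,U),
\end{equation}
where $A_i$ and $N_i$ are constant matrices, the $c^a_i$ are scalar
polynomials and $B$ is a polynomial in $U$ with smooth coefficients. The
system is said to have \emph{defect} $\kappa\in[0,\frac12]$ if the components
$U^I$ can be given weights $m_I$, with $|m_I|\le\kappa$, such that
\begin{itemize}
\item[(i)] the $A_i$ are symmetric, $A_i^{IJ}=0$ unless $m_I=m_J=0$, and the
$c^a_i$ depend only on components of weight zero;
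\item[(ii)] $N_i^{IJ}=0$ unless $m_I+1\le m_J+\kappa$;
\item[(iii)] $B^I$ is independent of $U^J$ unless $m_I\le m_J+\kappa$.
\end{itemize}
A system of defect zero is symmetric hyperbolic. In general $\kappa$
derivatives are lost in the energy estimate. As usual (cf.\ \cite{LO}) this
will be compensated by a Fourier weight which decreases with time.

Let $\omega\ge0$ be a concave non-decreasing function on $[0,\infty)$, write
$\omega(\xi)=\omega(|\xi|)$, and let $\mu\ge1$ be such that
$\langle\xi\rangle^\kappa\le\mu+\omega(\xi)$ on $\mathbb Z^3$. For a given
function $\rho(t)\ge 0$ put
\[
|u|_l=\|\langle\xi\rangle^le^{\rho(t)\omega(\xi)}\hat u\|_{\ell^2},\qquad
\|V\|^2=\sum_I|V^I|^2_{4+m_I}.
\]
Since $\omega$ is subadditive, Young's inequality gives, for $l\ge0$,
\begin{equation}\label{prod}
|uv|_l\le C_l\,(|u|_l|v|_2+|u|_2|v|_l),
\end{equation}
with a constant independent of $\rho$ and $\omega$.

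\begin{lemma}\label{energy}
For each $K_0$ there is a constant $C_0$, independent of $\omega$ and $\mu$,
with the following property. Let $\rho(t)=\rho(0)-C_0t$ take values in $[0,1]$
on $[0,T]$. Let $\tilde U$ be smooth and suppose that on $[0,T]$ the norms
$|\cdot|_6$ of $\tilde U$, of $\beta$ and of the coefficients of $B$ are at
most $K_0$. Put $F=\p_t\tilde U-\cP(\tilde U)$. If $\|F\|$ is bounded and
\[
\delta\equiv e^{C_0\mu T}\|V_0\|+\int_0^Te^{C_0\mu(T-t)}\|F(t)\|\,dt<1,
\]
then (\ref{sys}) has a solution on $[0,T]$ with $U(0)=\tilde U(0)+V_0$ and
$\|U-\tilde U\|\le\delta$. The same inequality holds for any solution with
this initial value for which $|U|_6$ is bounded.
\end{lemma}

\begin{proof}
The difference $V=U-\tilde U$ has to satisfy
\begin{equation}\label{diff}
\p_tV=\beta^a\p_aV+c^a_i(U)A_i\p_aV+E-F,
\end{equation}
\[
E=c^a_i(U)N_i\p_aV+\{c^a_i(U)-c^a_i(\tilde U)\}(A_i+N_i)\p_a\tilde U
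+B(U)-B(\tilde U).
\]
Assume $\|V\|\le1$, and write
$\|V\|_*^2=\mu\|V\|^2+\|\omega^{1/2}V\|^2$. Every monomial in $E$ contains a
component of $V$ or $\p_aV$. Hence (\ref{prod}) and (i)--(iii) imply
\[
|E^I|_{4+m_I-\kappa/2}\le C\sum_J|V^J|_{4+m_J+\kappa/2}\le C\|V\|_* ,
\]
and the contribution of $E$ to the derivative of $\|V\|^2$ is at most
$C\|V\|_*^2$.

The first two terms on the right of (\ref{diff}) are symmetric and couple only
components of equal weight. Let
$W(\xi)=\langle\xi\rangle^{4+m_I}e^{\rho\omega(\xi)}$ be the corresponding
multiplier. After integration by parts it remains to estimate its commutator
with the coefficients. We have
\begin{align*}
|W(\xi)-W(\eta)|\,|\eta|\le{}&CW(\xi-\eta)\,|\eta|e^{\rho\omega(\eta)}\\
&+C|\xi-\eta|e^{\rho\omega(\xi-\eta)}\,W(\eta)
\{1+\omega(\xi)^{1/2}\omega(\eta)^{1/2}\}.
\end{align*}
For $|\xi-\eta|\ge\frac12|\eta|$ the first term suffices, by subadditivity.
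Otherwise the second term suffices, by the mean value theorem, because
concavity gives $r\omega'(r)\le\omega(r)$ and makes $\omega(\xi)$ and
$\omega(\eta)$ comparable. By Young's inequality the commutators contribute at
most $C(|\beta|_5+|c(U)|_4)\|V\|_*^2$. Thus there is a $C_0$, depending only
on $K_0$ and the form of the system, such that
\[
\tfrac12\tfrac{d}{dt}\|V\|^2\le\rho'\|\omega^{1/2}V\|^2+C_0\|V\|_*^2
+\|F\|\,\|V\|.
\]
With $\rho'=-C_0$ the right hand side is $C_0\mu\|V\|^2+\|F\|\|V\|$. It
follows that $\|V\|\le\delta$, and the assumption $\|V\|\le1$ is justified by
continuity.

The same estimate holds for the ordinary differential equations obtained by
projecting (\ref{diff}) onto finitely many Fourier modes. Their solutions
exist on $[0,T]$ and are bounded in $H^{7/2}$, with time derivatives bounded
in $H^{5/2}$. A subsequence converges in $C([0,T];C^1)$ to a solution, which
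inherits the bound.
\end{proof}

\subsection{Formal High Frequency Solutions}\label{formal}

Let
\[
\cL=\p_t-(A^a+N^a)\p_a-B
\]
be a linear operator with real analytic coefficients near the origin of
$\mathbb R^4$. Suppose that its matrices satisfy (i)--(iii) with $\kappa=1/p$,
where $p$ is $2$ or $3$, and with $m_I\in\kappa\mathbb Z$. Suppose further
that $A(\xi)=A^a\xi_a$ has constant rank for real $\xi\ne0$, and let $\Pi$ be
the orthogonal projector onto its kernel. Differentiating $A(\xi)\Pi=0$ with
respect to $\xi_a$ shows that
\begin{equation}\label{pap}
\Pi A^a\Pi=0 .
\end{equation}
Let $B_*(\xi)$ be obtained from $iN^a\xi_a+B$ by keeping only those entries of
$N^a$ and $B$ for which equality holds in (ii) and (iii) respectively. The
endomorphism
\[
R(\xi)=\Pi B_*(\xi)\quad\mbox{of}\quad\ker A(\xi)
\]
will be called the \emph{reduced symbol}.

Let $\lambda$ be a large parameter and put $\ve=\lambda^{-\kappa}$ and
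$\Lambda={\rm diag}(\lambda^{m_I})$. An \emph{amplitude} is a formal series
$\ve^{j_0}\sum_{j\ge0}\ve^jv_j$, $j_0\in\mathbb Z$, where the $v_j$ are
holomorphic and satisfy $|v_j|\le C^{j+1}j!$ on a common complex neighbourhood
of the origin. Amplitudes form an algebra which is closed under
differentiation. Truncating them at $j\le c/\ve$, with $c$ small, gives
holomorphic functions of size $O(\ve^{j_0})$. On a smaller neighbourhood
truncation respects sums, products and derivatives up to errors
$O(e^{-c'/\ve})$ with $c'>0$ \cite[Chap.~1]{Sj}.

\begin{lemma}\label{wkb}
Let $z=\exp(i\lambda\xi_ax^a+\psi/\ve)$, with $\xi$ real and constant and
$\psi$ analytic.
\begin{itemize}
\item[1.] If $\xi\ne0$ and, at the origin, $\p_t\psi$ is not an eigenvalue of
$R(\xi)$, then $z^{-1}\cL z$ is bijective on amplitudes. The same is true for
$\xi=0$ if $\p_t\psi\ne0$ and $\p_a\psi=0$ at the origin.
\item[2.] If $\xi\ne0$ and $\p_t\psi$ is everywhere a simple eigenvalue of
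$R(\xi)$, there is an amplitude $v=\sum_{j\ge0}\ve^jv_j$ with
$\cL(z\Lambda^{-1}v)=0$, where $v_0$ is a non-vanishing eigenvector.
\item[3.] If in 2 the coefficients and $\psi$ are only smooth, and $\zeta(x)$
is a cut-off function of small support, there is a formal solution with smooth
$v_j$ supported in ${\rm supp}\,\zeta$, where $v_0$ is $\zeta$ times a
non-vanishing eigenvector.
\end{itemize}
\end{lemma}

\begin{proof}
For $\xi\ne0$ conditions (i)--(iii) give
\[
\Lambda z^{-1}\cL z\Lambda^{-1}=-i\ve^{-p}A(\xi)
+\ve^{-1}\{\p_t\psi-A^a\p_a\psi-B_*\}+\{\p_t-A^a\p_a+B_0\}+\ldots,
\]
where $B_0$ is a matrix and the dots stand for finitely many first order
operators multiplied by positive powers of $\ve$. Multiplication on the left
by $\ve\Pi+\ve^p(1-\Pi)$ produces a finite sum $P_0+\ve P_1+\ldots$ of
operators of order at most one, with
\[
P_0=\Pi\{\p_t\psi-A^a\p_a\psi-B_*\}-iA(\xi).
\]
By (\ref{pap}) this matrix is block triangular. Its diagonal blocks are
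$\p_t\psi-R(\xi)$ and the invertible restriction of $-iA(\xi)$ to its range.
In the first part of the lemma $P_0$ is therefore invertible, and the
equations $\sum_iP_iv_{j-i}=f_j$ determine the $v_j$ recursively. For $\xi=0$
the same applies to $\ve z^{-1}\cL z$, whose leading term at the origin is
$\p_t\psi$.

In the second part zero is a simple eigenvalue of $P_0$. Choose right and left
null vectors $r\in\ker A(\xi)$ and $\ell$ with $\ell r=1$. The first order
part of $P_1$ is $\Pi(\p_t-A^a\p_a)$, so that by (\ref{pap})
$\ell P_1(ur)=\p_tu+bu$ for scalar $u$. Rescaling $r$ and $\ell$, we arrange
that $b=0$. The equations are then solved by $v_0=r$ and $v_j=u_jr+v_j^*$,
where
\[
v_j^*=-(P_0+r\ell)^{-1}\sum_{i\ge1}P_iv_{j-i},\qquad
u_j=-\int_0^t\ell\Big(P_1v_j^*+\sum_{i\ge2}P_iv_{j+1-i}\Big)dt'.
\]
Starting from $v_0=\zeta r$ instead proves the third part.

To bound the $v_j$ in the analytic case we use majorants of the kind
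introduced in \cite{W}. Let $\Phi_j=j!\,(r_0-t-x^1-x^2-x^3)^{-j-1}$ with
$r_0\le1$ small. Every first derivative of $\Phi_j$ equals $\Phi_{j+1}$, and
$\int_0^t\Phi_{j+1}\,dt'\ll\Phi_j\ll\Phi_{j+1}$. Multiplication by one of the
finitely many analytic coefficients preserves majorization by $\Phi_j$ up to a
factor independent of $j$. Thus if $v_i\ll\Theta^{i+1}\Phi_i$ for $i<j$, where
$\Theta\ge1$, the formulae above give $v_j\ll C\Theta^j\Phi_j$. For large
$\Theta$ this closes the induction. In the first part the argument is the
same, since an amplitude satisfies $f_j\ll C^{j+1}\Phi_j$ for small $r_0$.
\end{proof}

\section{The Reduction}\label{reduction}

\subsection{The Reduced System}\label{redsys}

Consider a solution of (\ref{adm1})--(\ref{adm3}). Let $e_i$, $i=1,2,3$, be
the orthonormal frame which is given initially by the matrix $h^{-1/2}$ and is
Fermi transported, i.e.\ $\p_0e_i^a=-\alpha\chi^a{}_be_i^b$. Indices $i,j,k,l$
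refer to this frame. We write $n=\alpha^{-1}(\p_t-\beta^a\p_a)$ and define
$\Gamma_{ij}$ by $D_{e_i}e_j=\Gamma_{ik}\epsilon_{kjl}e_l$. For a matrix of
functions put $(\curl X)_{ij}=\epsilon_{ikl}\,e_k(X_{lj})$. The letter $Q$
stands for quadratic forms with constant coefficients in $\chi_{ij}$,
$\Gamma_{ij}$ and $a_i$, whose precise shape plays no role.

The second structure equation and (\ref{adm2}) read
\begin{align*}
r_{ij}-\tfrac12r\delta_{ij}&=(\curl\Gamma)_{ij}+Q,\\
n\chi_{ij}&=D_ia_j+a_ia_j-r_{ij}-\tr\chi\,\chi_{ij}
+\tfrac12(1-w)\cH\delta_{ij}.
\end{align*}
The formula for the variation of the Levi--Civita connection gives
\[
n\Gamma_{ij}=\alpha^{-1}\epsilon_{jkl}D_k(\alpha\chi_{li})
-\chi_{ik}\Gamma_{kj}.
\]
From (\ref{adm3}) we get $\p_0\log\alpha=\theta+2\sigma\alpha\tr\chi$, with
the given function $\theta=\p_tq-\beta^a\p_aq+2\sigma\p_a\beta^a$. Applying
$e_i$ yields an equation for $a_i$. In these equations we insert the
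identities
\[
\tfrac12r=\cH+Q,\qquad e_i\tr\chi=D_j\chi_{ij}-\cM_i,\qquad
\epsilon_{jkl}D_k\chi_{li}=\epsilon_{ikl}D_k\chi_{lj}-\epsilon_{ijk}\cM_k .
\]
Together with (\ref{c1}) and (\ref{c2}) this gives
\begin{align}
n\alpha&=\theta+2\sigma\alpha\tr\chi,\label{r1}\\
n(e^a_i)&=-\chi_{ij}e^a_j-\alpha^{-1}e_i^b\p_b\beta^a,\label{r2}\\
n\chi_{ij}&=-(\curl\Gamma)_{(ij)}+e_{(i}a_{j)}
-\tfrac12(1+w)\cH\delta_{ij}+Q,\label{r3}\\
n\Gamma_{ij}&=(\curl\chi)_{ij}-\epsilon_{ijk}\cM_k+Q,\label{r4}\\
na_i&=2\sigma(e_j\chi_{ij}-\cM_i+Q)-\chi_{ij}a_j
+\alpha^{-1}e_i\theta,\label{r5}\\
n\cH&=e_i\cM_i+\epsilon_{ijk}\Gamma_{ij}\cM_k+2a_i\cM_i
-(1+w)\tr\chi\,\cH,\label{r6}\\
n\cM_i&=w\,e_i\cH+(1+w)\cH a_i-\tr\chi\,\cM_i-\chi_{ij}\cM_j.\label{r7}
\end{align}
These equations, regarded as a system for independent unknowns
\[
U=(\alpha,\;e^a_i,\;\chi_{ij}=\chi_{ji},\;\Gamma_{ij},\;a_i,\;\cH,\;\cM_i),
\]
will be called the \emph{reduced system}. For geodesic slicing we put $a_i=0$
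and omit (\ref{r5}). The curl structure of (\ref{r3}) and (\ref{r4}) is
familiar from frame formulations of the vacuum equations \cite{ERW,BB,FS}.

After multiplication by $\alpha$ the system has the form (\ref{sys}) with
$c^a_i=\alpha e^a_i$. In case (o) its principal part is symmetric with respect
to the quadratic form
\[
\alpha^2+e^a_ie^a_i+\chi_{ij}\chi_{ij}+\Gamma_{ij}\Gamma_{ij}
+(2\sigma)^{-1}a_ia_i+w\cH^2+\cM_i\cM_i ,
\]
the term containing $a_i$ being absent for geodesic slicing. In the other
cases we replace an infinite or vanishing coefficient in this form by $1$.
The term $e_{(i}a_{j)}$ in (\ref{r3}) then lacks its symmetric partner if
$\sigma=0$, and the term $e_i\cM_i$ in (\ref{r6}) lacks it if $w=0$. These
unpaired terms define the $N_i$.

In cases (a) and (b) give $a_i$ the weight $\frac12$ if $\sigma=0$, and give
$\cM_i$ the weight $\frac12$ if $w=0$. In case (c) give $\cM_i$ the weight
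$\frac13$ and $\cH$ the weight $-\frac13$. All other weights are zero. With
$\kappa=1/s_*$, conditions (i) and (ii) are evident. The only requirement made
by (iii) is that in case (c) $\cH$ should not occur in (\ref{r7}), and this
holds because $w=0$ and $a_i=0$. Thus \emph{in every case the reduced system
has defect $1/s_*$}. Since the $A_i$ are covariant under rotations of the
frame, the rank of $A_i\xi_i$ is constant for $\xi\ne0$.

\subsection{The Subsidiary Equations}\label{subs}

\begin{lemma}\label{equiv}
Let $U\in C(I;H^5)$ be a solution of the reduced system with $\alpha>0$ and
$\det e\ne0$, whose initial value is derived from a datum $(h,\chi)$ as above.
Then the metric for which the $e_i$ are orthonormal and the tensor with
components $\chi_{ij}$ solve (\ref{adm1})--(\ref{adm3}), and all components of
$U$ have their geometrical meaning.
\end{lemma}

\begin{proof}
Equation (\ref{r2}) implies (\ref{adm1}). Together with (\ref{r1}) it gives
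$n(\log\alpha-q-\sigma\log\det h)=0$, and hence (\ref{adm3}). Define $S$ to be
the error in (\ref{adm2}), as in Sect.~\ref{basics}. Let $\Gamma'$, $a'$,
$\cH'$ and $\cM'$ be the unknowns of the reduced system minus the
corresponding quantities computed from $\alpha$, $e$ and $\chi$. Put
\[
y=(\Gamma',a'),\qquad Z=(y,\,e_ky,\,\cH',\,\cM').
\]
Then $Z$ is $C^1$ and vanishes initially. We write $O(y)$ for expressions
linear in $y$, and $\simeq$ for equality modulo expressions linear in the
undifferentiated components of $Z$.

The computed quantities satisfy (\ref{r3})--(\ref{r7}) with $S_{ij}$ added in
(\ref{r3}), and with the terms containing $\hat S$ from (\ref{c1}) and
(\ref{c2}) added in the last two equations. Subtraction gives
\begin{gather}
S_{ij}=-(\curl\Gamma')_{(ij)}+e_{(i}a'_{j)}-\tfrac12(1+w)\cH'\delta_{ij}
+O(y),\label{S}\\
n\Gamma'_{ij}=-\epsilon_{ijk}\cM'_k+O(y),\qquad
na'_i=-2\sigma\cM'_i+O(y),\notag\\
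n\cH'\simeq e_i\cM'_i,\qquad
n\cM'_i\simeq e_j(w\cH'\delta_{ij}-\hat S_{ij}).\notag
\end{gather}
Introduce new variables, with $\Sigma$ symmetric, by
\[
\Gamma'_{ij}=\Sigma_{ij}-\epsilon_{ijk}v_k,\qquad a'_i=b_i-2\sigma v_i,\qquad
\cH'=b_0+e_kv_k .
\]
Then $nv=\cM'+O(y)$, while $n\Sigma$ and $nb_i$ are $O(y)$. Consequently the
quantities $X=(e_k\Sigma_{ij},e_kb_i,b_0)$ satisfy $nX\simeq0$. Since
$(\curl\Gamma')_{ij}=(\curl\Sigma)_{ij}+e_jv_i-\delta_{ij}e_kv_k$, equation
(\ref{S}) implies
\[
w\cH'\delta_{ij}-\hat S_{ij}=(1+2\sigma)\,e_{(i}v_{j)}
-2\sigma\delta_{ij}\,e_kv_k+L_{ji}(X)+O(y),
\]
where $L$ is linear with constant coefficients. Commuting frame derivatives we
find
\[
n\cM'_i\simeq(\tfrac12+\sigma)\,e_je_jv_i+(\tfrac12-\sigma)\,e_ie_kv_k
+e_jL_{ji}(X).
\]
The linear map on matrices defined by
\[
(\cC\pi)_{ji}=\tfrac12\pi_{ji}+\tfrac12\delta_{ji}\pi_{kk}
+\sigma(\pi_{ji}-\pi_{ij})
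\]
is symmetric and positive definite for $\sigma\ge0$. In terms of
$\pi_{ji}=e_jv_i+(\cC^{-1}L(X))_{ji}$ we arrive at the \emph{subsidiary
system}
\begin{equation}\label{subsys}
n\cM'_i\simeq e_j(\cC\pi)_{ji},\qquad n\pi_{ji}\simeq e_j\cM'_i,\qquad
nX\simeq0,\qquad ny\simeq0 .
\end{equation}
The variables $(\cM',\cC^{1/2}\pi,X,y)$ are related to $Z$ by an invertible
constant matrix, and for them (\ref{subsys}) is a linear homogeneous symmetric
hyperbolic system. Hence $Z=0$, and then $S=0$ by (\ref{S}).
\end{proof}

\subsection{The Reduced Symbol}\label{roots}

Assume now that $s_*=p$ is finite and that $\beta=0$. The linearization of the
reduced system about a given $U$ is of the type considered in
Sect.~\ref{formal}. Let $\xi_i$ be the frame components of $\xi$, put
$\hat\xi=\xi/|\xi|$, and denote linearized quantities by $\delta$. In cases
(a) and (c) the kernel of $A(\xi)$ is a direct sum of subspaces belonging to
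the separate fields, and the one belonging to $\chi$ consists of the tensors
$\delta\chi_{ij}=u\,\hat\xi_i\hat\xi_j$. After deleting the rows of $R(\xi)$
which vanish, and the corresponding columns, the equations for an eigenvalue
$\tau$ are
\begin{align*}
{\rm(a)}\quad&\tau u=i\alpha\,\xi\cdot\delta a,\qquad
\tau\,\delta a=-\alpha u\,(a\cdot\hat\xi)\hat\xi;\\
{\rm(b)}\quad&\tau\,\delta\cH=i\alpha\,\xi\cdot\delta\cM,\qquad
\tau\,\delta\cM=\alpha\,\delta\cH\,a;\\
{\rm(c)}\quad&\tau\,\delta\cH=i\alpha\,\xi\cdot\delta\cM,\qquad
\tau\,\delta\cM=-\alpha u\,\{\cM+(\cM\cdot\hat\xi)\hat\xi\},\qquad
\tau u=-\tfrac12\alpha\,\delta\cH .
\end{align*}
The non-zero eigenvalues are thus the roots of
\begin{equation}\label{disp}
\tau^p=i\,g(\xi),\qquad g(\xi)=\begin{cases}
-\alpha^2\,a\cdot\xi&\mbox{in case (a)},\\
\phantom{-}\alpha^2\,a\cdot\xi&\mbox{in case (b)},\\
\phantom{-}\alpha^3\,\cM\cdot\xi&\mbox{in case (c)}.\end{cases}
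\end{equation}
If $w=0$ in case (a), the rows of (b) are also present, with extra terms
containing $u$ and $\delta a$. The matrix is then block triangular, and the
roots of $\tau^2=-ig$ are eigenvalues as well.

Where $g\ne0$, let $\gamma$ be the root of (\ref{disp}) with the largest real
part. It is a simple eigenvalue, and $\re\gamma>0$. The equations above show
that in cases (b) and (c) its right and left eigenvectors have non-zero
$\cH$-component. In case (a) its left eigenvector has non-zero $u$-component
and zero $\cH$-component.

Case (c) is the Gaussian reference fluid of Kucha\v r and Torre \cite{KT},
a heat conducting dust. The cubic equation describes a cycle in which the heat
flux changes the density, the density changes the expansion, and the expansion
changes the heat flux. Only the first of the three steps involves a spatial
derivative.

\section{Local Evolution}\label{local}

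\subsection{Well-Posedness for Smooth Data}

\begin{theorem}\label{smooth}
Suppose that $w>0$, and that $\sigma>0$ or the slicing is geodesic. Let $q$
and $\beta$ be smooth and let $k\ge5$ be an integer. For every datum with
\begin{equation}\label{norms}
h\in H^{k+1},\qquad \chi,\ \cH,\ \cM\in H^k,
\end{equation}
in particular for every datum in $H^{k+2}\times H^{k+1}$, equations
(\ref{adm1})--(\ref{adm3}) have a unique solution with
$h,\chi\in C([-T,T];H^k)$ for some $T>0$. The quantities $\cH$ and $\cM$
belong to the same space, and the solution depends continuously on the datum
in the norms (\ref{norms}). The time $T$ depends only on $q$, $\beta$, the
norms with $k=5$ and a positive lower bound for $h$. In particular the Cauchy
problem is well posed in $C^\infty$.
\end{theorem}

\begin{proof}
We recall the local theory of quasi-linear symmetric hyperbolic systems on
$\T$ \cite{Kato,Taylor}. Initial values in $H^k$, $k\ge3$, have solutions in
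$C([-T,T];H^k)$ which depend continuously on them. The time $T$ is controlled
by the norm, solutions are unique in $C^1$, and higher regularity persists as
long as the $C^1$ norm is bounded.

By (\ref{norms}) the initial value of $U$ lies in $H^k$ and depends
continuously on the datum. Solve the reduced system, taking $T$ so small that
$\alpha$ and $\det e$ stay positive. Lemma~\ref{equiv} gives a solution of
(\ref{adm1})--(\ref{adm3}) with the stated properties. Conversely, any
solution in $C([-T,T];H^5)$ defines, as in Sect.~\ref{redsys}, a $C^1$
solution of the reduced system with the same initial value. This proves
uniqueness.
\end{proof}

\noindent{\bf Remarks}

\noindent
1. There is no conflict with weak hyperbolicity. That property rules out an
estimate in the usual norm $H^{k+1}\times H^k$, whereas (\ref{norms}) requires
one more derivative of the constraints.

\noindent
2. The characteristic speeds of the reduced and subsidiary systems relative to
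$n$ are at most $\max(1,\sqrt{2\sigma},\sqrt w)$. The uniqueness arguments can
therefore be carried out in lens-shaped regions. For smooth data, existence
and uniqueness near the initial hypersurface extend to an arbitrary
three-manifold by the patching argument of \cite[Sect.~3.2]{FR}. If
$\sigma\le\frac12$ and $w\le1$ the propagation is causal.

\noindent
3. The proof also applies to the Bona--Mass\'o slicings \cite{BM}, given by
$\p_0\alpha=\alpha^2f(\alpha)\tr\chi$ with $f$ smooth and positive and with a
positive initial lapse in $H^{k+1}$. One replaces $2\sigma$ by $f$ and
$\theta$ by zero. The symmetrizer, the maps $\cC$ and $L$ and the form $Q$ in
(\ref{r5}) then depend on $\alpha$, which only adds terms of order zero.

\subsection{Well-Posedness in Gevrey Classes}

\begin{theorem}\label{gevrey}
Let $1\le s\le s_*$ with $s$ finite, and let $q$, $\p_tq$ and $\beta$ be of
class $G^s$. Then the Cauchy problem for (\ref{adm1})--(\ref{adm3}) is well
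posed in $G^s$, with locally Lipschitz dependence on the data. If the
constraints hold initially they continue to hold.
\end{theorem}

\begin{proof}
Since $\kappa=1/s_*\le1/s$, Lemma~\ref{energy} applies to the reduced system
with $\omega(r)=r^{1/s}$ and $\mu=1$, in both directions of time. Choose
$\rho(0)>0$ so small that the norms $|\cdot|_6$ of $U(0)$ and of the
coefficients are bounded, and take $\tilde U(t)=U(0)$. For small $T$ we have
$\delta<1$ and $\rho(T)>0$, uniformly for data in a neighbourhood of the given
one. The resulting solution is of class $G^s$, and by Lemma~\ref{equiv} it
gives a solution of (\ref{adm1})--(\ref{adm3}).

Conversely, a solution of class $G^s$ has a Fermi frame of the same class,
since the frame solves a linear transport equation. It thus gives a $G^s$
solution of the reduced system. Any two such solutions have bounded norms
$|\cdot|_6$ if $\rho$ is decreased. Lemma~\ref{energy} with $F=0$ then gives
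the Lipschitz estimate on a shorter interval. It also gives local uniqueness,
from which uniqueness follows by continuation.

Finally, deleting $\cH$ and $\cM$ from the reduced system leaves a system of
the same type. Its solutions, supplemented by $\cH=\cM=0$, solve the whole
reduced system. By uniqueness the constraints are preserved.
\end{proof}

For $\sigma=0$ and $w=1$ the range $s\le2$ is in essence the result of
Choquet-Bruhat mentioned in the introduction.

\subsection{Failure of Cauchy Stability}

We turn to cases (a), (b) and (c). Pulling back by the time dependent
diffeomorphisms generated by $-\beta$, starting from the identity, removes the
shift. It changes $q$, but it preserves the data, the division into cases, and
smoothness or analyticity. In the remaining proofs we therefore take
$\beta=0$. In case (a) the origin of time is chosen so that $q(0,\cdot)$ is
not constant.

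\begin{theorem}\label{inflation}
Let $s_*$ be finite, let $q$ and $\beta$ be analytic, and let $d$ be an
analytic datum. Assume in case (a) that $d$ satisfies the constraints, in case
(b) that the initial lapse is not constant, and in case (c) that $\cM$ does
not vanish identically. Then there is an integer $j$ such that, for every
sufficiently small $T>0$, there is a sequence of solutions of
(\ref{adm1})--(\ref{adm3}) of class $G^{s_*}$ on $[0,T]$ with the following
properties. Their data converge to $d$ in $G^{s_*}_\rho$ for some
$\rho=\rho(T)>0$, and their $C^j$ norms at time $T$ tend to infinity. In case
(a) all these solutions satisfy the constraints.
\end{theorem}

Data $d$ of the required kind exist in each case; in case (a) a flat metric
with $\chi=0$ will do. Convergence in $G^{s_*}_\rho$ implies convergence in
every $G^s_{\rho'}$ with $s_*<s\le\infty$. Hence the Cauchy problem is not
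well posed in any of these classes. For a prescribed lapse this remains so
even if only solutions of the full vacuum equations are admitted.

\begin{proof}
We construct an approximate solution of high order in the size of an unstable
mode and then correct it, following the strategy of Grenier \cite{Gr}. By the
Cauchy--Kowalewskaya theorem $d$ has an analytic solution, which we call the
background. Let $U_0$ be the corresponding solution of the reduced system.
After translating and permuting the coordinates we have $g(\xi)\ne0$ at the
origin for $\xi=dx^1$. The parameter $\lambda$ will tend to infinity through
the integers.

\medskip\noindent
\emph{Step 1: the equation to be expanded.} In cases (b) and (c) we use the
reduced system, with unknown $u=U-U_0$. In case (a) the background is a vacuum
space-time, and we look for a new slicing of it. Let $Y(t,\cdot)$ be a family
of spacelike embeddings with future unit normal ${\bf n}[Y]$. If
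\begin{equation}\label{slicing}
\p_tY=\alpha(t,x)\,{\bf n}[Y],
\end{equation}
the pulled back metric has lapse $\alpha$ and zero shift, so that the
fundamental forms of the slices solve (\ref{adm1})--(\ref{adm3}) and the
constraints. Here the unknown is $u=Y-{\rm id}$. Writing $u=\phi\,n+X$ with
$X$ tangent to the slices, the linearization of (\ref{slicing}) is
(cf.\ \cite{KN})
\[
\p_t\phi=-\alpha\,a\cdot X,\qquad \p_tX=\alpha\,(D\phi-\phi\,a).
\]
With the weight $\frac12$ for $\phi$, the weight $0$ for $X$, and $A^a=0$,
this is an operator as in Sect.~\ref{formal}. In all three cases the non-zero
eigenvalues of the reduced symbol are now precisely the roots of (\ref{disp}).

\medskip\noindent
\emph{Step 2: a formal solution.} Put
\[
\psi=-|x|^2+\int_0^t\gamma\,dt',\qquad
z=z_0\exp(i\lambda x^1+\psi/\ve),
\]
where the constant $z_0>0$ will be chosen later. For a given $L\ge1$ we seek
\begin{equation}\label{series}
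u=\sum_{1\le\nu+\nu'\le L}z^\nu\bar z^{\nu'}u_{\nu\nu'},\qquad
u_{\nu'\nu}=\overline{u_{\nu\nu'}},
\end{equation}
with amplitudes $u_{\nu\nu'}$, solving the equation of Step 1 formally up to
terms of degree greater than $L$ in $(z,\bar z)$. The second part of
Lemma~\ref{wkb} provides $u_{10}$. For $\nu+\nu'\ge2$ we have to solve an
inhomogeneous linearized equation with covector $(\nu-\nu')\xi$ and phase
$\nu\psi+\nu'\bar\psi$, whose right hand side is already known. If
$\nu\ne\nu'$, the real parts of the eigenvalues of the reduced symbol are at
most
\[
|\nu-\nu'|^{1/p}\re\gamma<(\nu+\nu')\re\gamma
=\re\p_t(\nu\psi+\nu'\bar\psi).
\]
Thus the first part of Lemma~\ref{wkb} applies. It also applies for
$\nu=\nu'$, because $\p_a\psi=0$ at the origin.

The formal metric defined by (\ref{series}) solves the ADM equations up to
degree $L$. In case (a) this is a consequence of (\ref{slicing}). In cases (b)
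and (c) we repeat the computation of Sect.~\ref{subs} with formal series. A
term of lowest degree in $Z$ satisfies (\ref{subsys}) with the coefficients of
the background. With all weights zero, that system has vanishing reduced
symbol, and its principal symbol has constant rank by rotational covariance.
By the injectivity in Lemma~\ref{wkb} the term must be zero. The same argument
applies to $\log\alpha-q-\sigma\log\det h$.

Let $f$ denote $\tr\chi$ in case (a) and $\cH$ in the other cases. The
coefficient $f_1$ of $z$ in the expansion of $f$ is a non-negative power of
$\lambda$ times an amplitude with $j_0=0$ and non-vanishing leading term. In
cases (b) and (c) this was seen in Sect.~\ref{roots}. In case (a) the leading
part of $\delta\tr\chi$ is $D^aD_a\phi$, and the eigenvector has
$\phi\ne0$.

\medskip\noindent
\emph{Step 3: the choice of constants.} Since the background is analytic,
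there is a $K_0$ such that $K_0-1$ bounds the norms $|\cdot|_6$ of $U_0$ and
of the coefficients of the reduced system for small $t$, whenever $\rho\le1$
and $\omega(r)\le r^\kappa$. Let $C_0$ be the corresponding constant of
Lemma~\ref{energy} and put $c_1=\frac12\re\gamma(0)$. Fix first $\Omega\ge1$
and then $L$ so that
\begin{equation}\label{const}
C_0\Omega^{\kappa-1}\le\tfrac12c_1,\qquad (L+1)\,c_1\ge4C_0\Omega^\kappa .
\end{equation}
From now on the norms are those defined by
\[
\omega(r)=\min\{r^\kappa,(\Omega\lambda)^{\kappa-1}r\},\qquad
\mu=2\Omega^\kappa/\ve,\qquad \rho(t)=\ve+C_0(T-t).
\]
Choose $r_1>0$ so that the amplitudes in (\ref{series}) are defined, and
$\re\gamma\ge c_1$, for $|x|,|t|\le2r_1$. Let $\zeta(x)$ be a cut-off function
of class $G^{3/2}$, supported in $|x|<r_1$ and equal to $1$ for
$|x|\le\frac12r_1$. Let $\psi_T$ be the maximum of $\re\psi(T,\cdot)$ on
$|x|\le r_1$. For small $T$ it is attained at a point $x_T$ with
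$|x_T|<\frac14r_1$, and for $0\le t\le T$
\begin{equation}\label{phase}
\begin{aligned}
\re\psi-\psi_T&\le-c_1(T-t)&&\mbox{if }|x|\le r_1,\\
\re\psi-\psi_T&\le-\tfrac18r_1^2&&\mbox{if }\tfrac12r_1\le|x|\le r_1 .
\end{aligned}
\end{equation}
Take $z_0=\lambda^{-K}e^{-\psi_T/\ve}$ with an integer $K$. Define $\tilde u$
on $[0,T]\times\T$ by truncating the amplitudes in (\ref{series}) and
multiplying by $\zeta$.

\medskip\noindent
\emph{Step 4: the error.} Put $\eta(t)=\lambda^{-K}e^{-c_1(T-t)/2\ve}$. We
claim that if $b$ is holomorphic and bounded by $1$ on a fixed complex
neighbourhood of ${\rm supp}\,\zeta$, then for each fixed $l$, small $T$ and
large $\lambda$
\begin{equation}\label{term}
|\zeta z^\nu\bar z^{\nu'}b|_l\le\lambda^{C}\eta^{\nu+\nu'},\qquad
1\le\nu+\nu'\le L .
\end{equation}
Here and below the exponent $C$ is independent of $K$ and $T$. To see this,
split off the factor $e^{i(\nu-\nu')\lambda x^1}$. By (\ref{const}) its norm
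is at most $\lambda^Ce^{(\nu+\nu')c_1(T-t)/2\ve}$. By (\ref{phase}) and
Cauchy's estimate on discs of radius $\ve$, the derivatives of order $k$ of
the remaining factor are bounded by
\[
C\,(Ck^{3/2}+Ck/\ve)^k\,(\lambda^{-K}e^{-c_1(T-t)/\ve})^{\nu+\nu'} .
\]
Optimizing in $k$, its Fourier coefficient at a frequency of modulus $r$ is
bounded by the last factor times $C\exp(-c\min\{r^{2/3},\ve r\})$. On the
other hand $\omega(r)\le\min\{r^{1/2},\ve r\}$ for $r\ge1$, because
$\kappa\le\frac12$. As soon as $\rho\le c/2$, the claim follows from
(\ref{prod}).

Let $\tilde h$ be the metric determined by $\tilde u$, and define the lapse by
(\ref{adm3}), $\tilde\chi$ by (\ref{adm1}), and $S$ as the error in
(\ref{adm2}). These quantities are analytic functions of $(t,x)$ and of
finitely many derivatives of $\tilde u$. If $K>C$, their Taylor series in
$\tilde u$ converge in the norms $|\cdot|_l$ by (\ref{prod}) and (\ref{term}).
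The terms of $S$ of degree greater than $L$ in $(z,\bar z)$ are
$O((\lambda^C\eta)^{L+1})$. The terms of lower degree vanish formally where
$\zeta=1$. They are therefore of two kinds. Those of the first kind are as in
(\ref{term}) with $b=O(e^{-c'/\ve})$. Those of the second kind contain a
factor $\zeta^k-\zeta$ or a derivative of $\zeta$, and are estimated in the
same way by means of the second inequality in (\ref{phase}). Hence, for small
$T$,
\begin{equation}\label{error}
|S|_6\le(\lambda^C\eta)^{L+1}+e^{-c_2/\ve},
\end{equation}
with $c_2>0$ independent of $T$.

Let $\tilde U$ be the unknown of the reduced system constructed from
$(\tilde h,\tilde\chi)$ and its Fermi frame. The frame solves a linear
ordinary differential equation in $t$. As $\rho$ is decreasing, Gronwall's
inequality gives $|\tilde U-U_0|_6=O(\lambda^{C-K})$, and so
$|\tilde U|_6\le K_0$. By (\ref{c1}) and (\ref{c2}) the error $F$ in the
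reduced system is linear in $S$ and its first spatial derivatives. Thus
$\|F\|$ satisfies (\ref{error}) up to a constant factor.

\medskip\noindent
\emph{Step 5: the exact solution.} In cases (b) and (c) take the datum
$d_\lambda=(\tilde h,\tilde\chi)(0)$, so that $V_0=0$. In case (a) take the
datum induced by the embedding ${\rm id}+\tilde u$ at $t=0$, which satisfies
the constraints exactly. Its second fundamental form differs from
$\tilde\chi(0)$ by an expression which vanishes formally up to degree $L$. By
the argument of Step 4, $\|V_0\|$ then satisfies the bound (\ref{error}) at
$t=0$, up to a constant factor.

Fix $K>2C$ and let $T$ be so small that $2C_0\Omega^\kappa T<c_2$. By
(\ref{const}) we have $e^{C_0\mu(T-t)}\eta^{L+1}\le\lambda^{-K(L+1)}$.
Therefore $\delta=O(\lambda^{2C-2K})$ in Lemma~\ref{energy}. That lemma and
Lemma~\ref{equiv} give a solution on $[0,T]$ with datum $d_\lambda$. It is of
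class $G^p$, since $\rho>0$ and $\omega(r)=r^\kappa$ for large $r$. In case
(a) it satisfies the constraints by Theorem~\ref{gevrey}.

At $t=0$ we have $|d_\lambda-d|_2\le e^{-c_1T/2\ve}$. Since
$r^\kappa\le\omega(r)+\Omega^\kappa/\ve$, it follows that $d_\lambda\to d$ in
$G^p_{\rho'}$ for $\rho'=T\min\{C_0,\frac14c_1\Omega^{-\kappa}\}$. At $t=T$
and near $x_T$, the function $f$ differs from its background value by
\[
2\re(zf_1)+O(\lambda^{2C-2K}),
\]
where $f_1$ has been truncated. Within a distance $O(1/\lambda)$ of $x_T$ we
have $|zf_1|\ge c\lambda^{-K}$, and $zf_1e^{-i\lambda x^1}$ is constant up to
a relative error $o(1)$. A suitable difference quotient of order $K+1$ with
step $\pi/\lambda$ in $x^1$ is therefore at least $c\lambda$ in modulus. Since
$f$ contains at most two derivatives of $(h,\chi)$, and $h$ stays uniformly
positive, the theorem follows with $j=K+3$.
\end{proof}

\subsection{Failure of Existence}

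The last result requires neither analyticity of the gauge source functions nor
any assumption about uniqueness. The convention about the origin of time in
case (a) remains in force.

\begin{theorem}\label{nonex}
Let $s_*$ be finite and let $q$ and $\beta$ be smooth. Let $l\ge0$ and
$k>3l+30$ be integers. Then the data in $H^{k+l}$ for which
(\ref{adm1})--(\ref{adm3}) have a solution in $C^k([0,T]\times\T)$ for some
$T>0$ form a meagre set.
\end{theorem}

In case (o), by contrast, Theorem~\ref{smooth} and the reduced equations show
that every datum in $H^{k+4}$, $k\ge3$, has a $C^k$ solution.

\begin{proof}
We combine Baire's theorem with a duality argument of the type due to Lax
\cite{Lax}. Related non-existence results for equations with non-real
characteristics were proved by M\'etivier \cite{Me}.

Suppose that the set is not meagre. Then for some integer $N$ the data which
have a solution on $[0,1/N]$ with $C^k$ norm at most $N$ and $h\ge1/N$ are
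dense in a ball of $H^{k+l}$. By the Arzel\`a--Ascoli theorem all data in this
ball have solutions which are uniformly bounded in $C^{k-1}$. The associated
solutions $U$ of the reduced system are uniformly bounded in $C^{k-3}$.
Shrinking the ball, we can assume that its centre $d=(h,\chi)$ is smooth and
that $g(dx^1)\ne0$ at the origin. Indeed a non-constant lapse in case (b), and
$\cM\not\equiv0$ in case (c), are dense conditions. By Borel's lemma there is
a smooth $U_0$, with initial value derived from $d$, such that
$\p_tU_0-\cP(U_0)$ vanishes to infinite order at $t=0$. Let $\cL$ be the
linearization of the reduced system about $U_0$.

The operator $-\cL^t$ is of the type of Sect.~\ref{formal}, with weights
$-m_I$. Its reduced symbol at $-\xi$ is $-R(\xi)^t$. Put $\xi=dx^1$ and
$\psi=\int_0^t\gamma\,dt'$. The third part of Lemma~\ref{wkb} gives
\[
\Psi=e^{-i\lambda x^1-\psi/\ve}\,\Lambda\sum_{j\le J}\ve^jv_j ,
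\]
supported near $x=0$, where $v_0$ is $\zeta$ times a left eigenvector of
$R(\xi)$. We take $\zeta\ge0$ with $\zeta(0)=1$. On a short interval $[0,T]$
we have $\re\psi\ge ct$, and $\cL^t\Psi=O(\lambda^{-2k})$ if $J$ is large
enough.

Consider the data $d+\lambda^{-k-l-3}d'$, where
\[
d'=(0,\,D_aD_b\cos\lambda x^1)\ \mbox{ in case (a)},\qquad
d'=(h_{ab}\cos\lambda x^1,\,0)\ \mbox{ otherwise}.
\]
They belong to the ball for large $\lambda$. Let $U$ be a corresponding
solution as above and put $V=U-U_0$. Then
\[
V(0)=\lambda^{-k-l-3}\re(e^{i\lambda x^1}W)+O(\lambda^{-2k}),
\]
where $W$ is a polynomial in $\lambda$ with smooth coefficients. In case (a)
its $\chi$-component is $-\lambda^2\xi_i\xi_j+O(\lambda)$ and its
$\cH$-component is $O(\lambda^2)$. Its $\cM$-component is $O(\lambda)$, by the
Ricci identity, and the others vanish. In cases (b) and (c) its
$\cH$-component is $\lambda^2|\xi|^2+O(\lambda)$ and all others are
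$O(\lambda)$. By the properties of the left eigenvector noted in
Sect.~\ref{roots}, the leading part of $\Lambda W$ has in each case a non-zero
product with $v_0$ at the origin. The term with the opposite frequency
contributes $O(\lambda^{-\infty})$ to the integral. If the support of $\zeta$
is small it follows that
\begin{equation}\label{lower}
\Big|\int V(0)\cdot\Psi(0)\,dx\Big|\ge c\,\lambda^{-k-l-3}.
\end{equation}

On the other hand, the equations express $\p_t^jV(0)$ in terms of the data,
and show that it is $O(\lambda^{j-k})$ in $C^1(\T)$ for $j\le k-5$. Taylor's
formula and the uniform bound in $C^{k-3}$ give
\[
\|V(t)\|_{C^1(\T)}\le C(t+1/\lambda)^{k-4}.
\]
Up to a fixed function which vanishes to infinite order at $t=0$, $\cL V$ is a
polynomial $E$ in $(V,\p_aV)$ with no terms of degree less than two. By the
interpolation inequality for products,
$\|E\|_{C^{k-4}(\T)}\le C\|V\|_{C^1(\T)}$. Now integrate by parts $k-4$ times
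in $x^1$. Derivatives of $e^{-\psi/\ve}$ produce only powers of $t/\ve$, and
so
\[
\int_0^T\Big|\int E\cdot\Psi\,dx\Big|\,dt
\le C\lambda^{5-k}\int_0^T(t+1/\lambda)^{k-4}e^{-ct/2\ve}\,dt
\le C\lambda^{7-k-\kappa k}.
\]
In the identity obtained by integrating
$\frac{d}{dt}\int V\cdot\Psi=\int(\cL V\cdot\Psi-V\cdot\cL^t\Psi)$ over
$[0,T]$, the remaining volume terms and the boundary term at $t=T$ are
$O(\lambda^{-2k})$. Thus the left hand side of (\ref{lower}) is
$O(\lambda^{7-k-\kappa k})$. Since $\kappa k\ge k/3>l+10$, this is a
contradiction.
\end{proof}

\section{Outlook}

Within the family (\ref{adm1})--(\ref{adm3}), ill-posedness has two sources.
One is a prescribed lapse with a spatial gradient, and the other is a
vanishing speed of propagation of the constraints. The degeneracy of the
principal symbol which is common to the whole family costs only finitely many
derivatives.

Several questions are left open. In the ill-posed cases we have not decided
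whether smooth solutions are unique when they exist. Theorem~\ref{nonex}
excludes any fixed loss of derivatives, but it does not exhibit a $C^\infty$
datum without a solution, and Theorem~\ref{inflation} assumes analytic gauge
source functions. We have not treated dynamical shift conditions or timelike
boundaries.

Finally, all our results concern the differential equations. The proof of
Theorem~\ref{smooth} rests on the identities (\ref{c1}) and (\ref{c2}), which
a discretization need not respect, and so it does not imply the stability of
any numerical scheme. It would be interesting to know whether a scheme with
exact discrete counterparts of these identities converges.

\begin{thebibliography}{99}

\bibitem{AACY} A. Abrahams, A. Anderson, Y. Choquet-Bruhat, J. W. York: A
non-strictly hyperbolic system for the Einstein equations with arbitrary lapse
and shift. C. R. Acad. Sci. Paris IIb {\bf 323}, 835 (1996)

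\bibitem{ADM} R. Arnowitt, S. Deser, C. W. Misner: The dynamics of general
relativity. In: L. Witten (ed.), \emph{Gravitation} (Wiley, New York 1962)

\bibitem{BM} C. Bona, J. Mass\'o, E. Seidel, J. Stela: New formalism for
numerical relativity. Phys. Rev. Lett. {\bf 75}, 600 (1995)

\bibitem{BB} L. T. Buchman, J. M. Bardeen: Hyperbolic tetrad formulation of
the Einstein equations for numerical relativity. Phys. Rev. D {\bf 67}, 084017
(2003)

\bibitem{CB} Y. Choquet-Bruhat: \emph{General Relativity and the Einstein
Equations} (Oxford University Press 2009)

\bibitem{ERW} F. B. Estabrook, R. S. Robinson, H. D. Wahlquist: Hyperbolic
equations for vacuum gravity using special orthonormal frames. Class. Quantum
Grav. {\bf 14}, 1237 (1997)

\bibitem{FS} G. Fournodavlos, J. Smulevici: The initial boundary value problem
for the Einstein equations with totally geodesic timelike boundary. Commun.
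Math. Phys. {\bf 385}, 1615 (2021); arXiv:2006.01498

\bibitem{FR} H. Friedrich, A. D. Rendall: The Cauchy problem for the Einstein
equations. Lect. Notes Phys. {\bf 540}, 127 (2000); gr-qc/0002074

\bibitem{F97} S. Frittelli: Note on the propagation of the constraints in
standard 3+1 general relativity. Phys. Rev. D {\bf 55}, 5992 (1997)

\bibitem{F04} S. Frittelli: Potential for ill-posedness in several 2nd-order
formulations of the Einstein equations. gr-qc/0404071

\bibitem{GHZ} T. Giannakopoulos, D. Hilditch, M. Zilh\~ao: Hyperbolicity of
general relativity in Bondi-like gauges. arXiv:2007.06419

\bibitem{Gr} E. Grenier: On the nonlinear instability of Euler and Prandtl
equations. Commun. Pure Appl. Math. {\bf 53}, 1067 (2000)

\bibitem{Kato} T. Kato: The Cauchy problem for quasi-linear symmetric
hyperbolic systems. Arch. Rational Mech. Anal. {\bf 58}, 181 (1975)

\bibitem{KN} A. M. Khokhlov, I. D. Novikov: Gauge stability of 3+1
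formulations of general relativity. Class. Quantum Grav. {\bf 19}, 827 (2002);
gr-qc/0111023

\bibitem{KST} L. E. Kidder, M. A. Scheel, S. A. Teukolsky: Extending the
lifetime of 3D black hole computations with a new hyperbolic system of
evolution equations. Phys. Rev. D {\bf 64}, 064017 (2001)

\bibitem{KO} H.-O. Kreiss, O. E. Ortiz: Some mathematical and numerical
questions connected with first and second order time dependent systems of
partial differential equations. gr-qc/0106085

\bibitem{KT} K. V. Kucha\v r, C. G. Torre: Gaussian reference fluid and
interpretation of quantum geometrodynamics. Phys. Rev. D {\bf 43}, 419 (1991)

\bibitem{Lax} P. D. Lax: Asymptotic solutions of oscillatory initial value
problems. Duke Math. J. {\bf 24}, 627 (1957)

\bibitem{LO} C. D. Levermore, M. Oliver: Analyticity of solutions for a
generalized Euler equation. J. Differential Equations {\bf 133}, 321 (1997)

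\bibitem{Me} G. M\'etivier: Remarks on the well-posedness of the nonlinear
Cauchy problem. Contemp. Math. {\bf 368}, 337 (2005)

\bibitem{NOR} G. Nagy, O. E. Ortiz, O. A. Reula: Strongly hyperbolic second
order Einstein's evolution equations. Phys. Rev. D {\bf 70}, 044012 (2004)

\bibitem{NS} G. Nagy, O. Sarbach: A minimization problem for the lapse and the
initial-boundary value problem for Einstein's field equations. Class. Quantum
Grav. {\bf 23}, S477 (2006)

\bibitem{R} A. D. Rendall: Applications of the theory of evolution equations
to general relativity. gr-qc/0109028

\bibitem{Sj} J. Sj\"ostrand: Singularit\'es analytiques microlocales.
Ast\'erisque {\bf 95} (1982)

\bibitem{Taylor} M. E. Taylor: \emph{Partial Differential Equations III},
Chap.~16 (Springer, New York 1996)

\bibitem{W} C. Wagschal: Une g\'en\'eralisation du probl\`eme de Goursat pour
des syst\`emes d'\'equations int\'egro-diff\'erentielles holomorphes ou
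partiellement holomorphes. J. Math. Pures Appl. {\bf 53}, 99 (1974)

\bibitem{York} J. W. York: Kinematics and dynamics of general relativity. In:
L. Smarr (ed.), \emph{Sources of Gravitational Radiation} (Cambridge
University Press 1979)

\end{thebibliography}

\end{document}
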